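\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage[a4paper,left=3cm,right=3cm,top=3cm,bottom=3cm]{geometry}

\def\Prob{\mathrm{P}}
\def\E{\mathrm{E}}
\def\R{\mathbb{R}}
\def\rd{\mathrm{d}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{Combining mid-p-values: a short proof of the convex-order bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
Under the null hypothesis, a mid-p-value lies below a uniform variable in the convex order. From this property, Rubin-Delanchy, Heard and Lawson obtained three theorems on combining independent mid-p-values: a tail bound for their average, a three-part tail bound for Fisher's statistic, and the asymptotic validity of Fisher's method. We give short proofs of all three, in full generality, quoting nothing from the theory of stochastic orders. The main simplification is to treat the product of the mid-p-values as a single variable. The three parts of the Fisher bound, originally found by three different arguments, then become instances of one inequality. That inequality also shows that doubling the usual chi-square tail gives a valid p-value, which is never larger than any of the three.
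\end{abstract}

\section{Introduction}\label{sec:intro}
Let $\Prob_0$ be the null distribution of a real-valued test statistic $T$, and let $T^*$ be an independent copy of $T$ under $\Prob_0$. The mid-p-value \citep{lancaster1952} gives half weight to ties:
\[
Q = \Prob_0(T^* > T \mid T) + \tfrac12 \Prob_0(T^* = T \mid T).
\]
If the weight $1/2$ is replaced by an independent uniform variable, the result is exactly uniform under the null hypothesis, and its conditional expectation given $T$ is $Q$. By Jensen's inequality, $X=Q$ therefore satisfies
\begin{equation}
\E\{h(X)\} \leq \E\{h(U)\} \quad \text{for all convex } h:\R\to\R, \label{eq:convex}
\end{equation}
where $U$ is uniform on $[0,1]$ \citep{hwang2001}. A random variable with property \eqref{eq:convex} is called \emph{sub-uniform}.

\citet{rhl2019}, hereafter RHL, used \eqref{eq:convex} to combine independent mid-p-values into a conservative test. Their main results are three theorems, one on sums and two on the method of \citet{fisher1934}. Related results for posterior predictive p-values appear in \citet{rl2014}. More recently, \citet{wang2024} observed that the bounds apply to the wider class of p*-values, and \citet{habiger2026} constructed mid-p-values for which \eqref{eq:convex} is tighter. We know of no later proof of the theorems themselves.

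Most of the work in RHL concerns Fisher's method, which is analysed one summand $-\log X_i$ at a time. A first bound combines the inequality $\Prob(X\leq\alpha)\leq 2\alpha$ of \citet{meng1994} with the closure of the usual stochastic order under convolution. A second combines Cantelli's inequality with a lemma on the mean and variance of $-\log X$. A third uses the moment generating function. The lemma, and through it the asymptotic theorem, rest on a characterisation of equality in the convex order \citep[Theorem 3.A.43]{shaked2007}.

In this article we apply \eqref{eq:convex} to the product instead. All three bounds then come from one inequality, and the lemma and the quoted results on stochastic orders are no longer needed. The asymptotic theorem follows from a one-line comparison of moments. For sums, the original argument is already short; we keep its method, remove one step and repair another.

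The tools are classical. Replacing independent variables one at a time is the usual way to carry the convex order through a function of several variables \citep{shaked2007}. Tail bounds from convex test functions go back to \citet{hoeffding1963} and were developed by \citet{pinelis1998} and \citet{bentkus2004}, among others. Piecewise linear test functions underlie Meng's inequality and a tail comparison due to Kemperman; see \citet{fresen2022} and \citet{rl2014}. Our contribution is their application to the product, and the sharper bound that results.

Section~\ref{sec:main} presents the inequality and summarises its consequences, and Section~\ref{sec:example} compares them numerically. The theorems are stated in Section~\ref{sec:details}, and Section~\ref{sec:conclusion} has closing remarks. The Appendix contains the proofs.

\section{Main results}\label{sec:main}
Throughout, $X_1,\ldots,X_n$ are independent sub-uniform variables, whose distributions may differ, and $U_1,\ldots,U_n$ are independent and uniform on $[0,1]$. All of these take values in $(0,1]$ with probability one (see the Appendix).

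\begin{lemma}\label{lem:compare}
Let $g:(0,1]^n\to[0,\infty)$ be continuous, and convex in each argument when the others are fixed. For every $a>0$,
\[
\Prob\{g(X_1,\ldots,X_n)\geq a\} \leq \E\{g(U_1,\ldots,U_n)\}/a.
\]
\end{lemma}

An exponential $g$ gives the bound on sums. For Fisher's method, write
\[
Y=\prod_{i=1}^n X_i, \qquad W=\prod_{i=1}^n U_i, \qquad G_n=-2\log Y.
\]
A product is linear in each factor, so any convex function of it is convex in each factor. Hence, for every non-negative, non-increasing, convex $\varphi$ on $(0,\infty)$ with $\varphi(c)>0$,
\begin{equation}
\Prob(Y\leq c) \leq \E\{\varphi(W)\}/\varphi(c). \label{eq:key}
\end{equation}
The three Fisher bounds of RHL are \eqref{eq:key} with $\varphi$ a ramp, a truncated quadratic in the logarithm, and a power. A fourth choice gives
\begin{equation}
\Prob(G_n\geq x)\leq 2S_{2n}(x), \label{eq:double}
\end{equation}
where $S_{k}$ denotes the upper tail probability of the chi-square distribution on $k$ degrees of freedom.

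\section{Example: critical values for Fisher's statistic}\label{sec:example}
Table~\ref{tab:critical} shows how large $G_n$ must be for each bound to certify significance at the 5\% level. The best of the three original bounds changes with $n$, whereas \eqref{eq:double} gives the lowest valid threshold in every row. Theorem~\ref{thm:double} shows that it is never worse.

\begin{table}[ht]
\centering
\begin{tabular}{r|c|ccc|c}
$n$ & Uncorrected & First bound & Second bound & Third bound & Bound \eqref{eq:double}\\
\hline
2 & 9.5 & 12.3 & 16.3 & 15.4 & 11.1\\
10 & 31.4 & 45.3 & 47.6 & 39.7 & 34.2\\
50 & 124.3 & 193.7 & 161.6 & 138.7 & 129.6
\end{tabular}
\caption{Critical values of $G_n$ at level 5\%. The uncorrected value is the chi-square quantile, which is exact for uniform inputs. The three middle columns follow the order of Theorem~\ref{thm:fisher}.}\label{tab:critical}
\end{table}

\section{Combining mid-p-values: further details}\label{sec:details}
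Theorems~\ref{thm:sums}--\ref{thm:asymp} are those of RHL, with the same numbering, hypotheses and constants. Comments on their text refer to the arXiv version.

\subsection{Sums of mid-p-values}
Write $\bar X_n=n^{-1}\sum_{i=1}^n X_i$, and interpret $\sinh(s)/s$ as one at $s=0$.

\begin{theorem}\label{thm:sums}
If $0\leq t\leq 1/2$, then
\[
\Prob(1/2-\bar X_n\geq t)
\leq \inf_{h\geq0}\left\{e^{-ht}\,\frac{\sinh(h/2)}{h/2}\right\}^n
\leq e^{-12nt^2}\left\{\frac{\sinh(6t)}{6t}\right\}^n
\leq e^{-6nt^2}.
\]
\end{theorem}

RHL reach the last inequality through $e^{-12nt^2}\leq e^{-6nt^2-6nt}$, which fails for $0<t<1$. The conclusion is nevertheless correct, as a comparison of power series shows.

\subsection{Products of mid-p-values}

\begin{theorem}\label{thm:fisher}
If $x\geq 2n$, then $\Prob(G_n\geq x)\leq u_n(x)$, where
\[
u_n(x)=\min\left[S_{2n}(x-2n\log2),\ \frac{n}{n+(x/2-n)^2},\ \exp\{n-x/2-n\log(2n/x)\}\right].
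\]
\end{theorem}

The first term is misprinted in RHL with $2m$ degrees of freedom. Next, for $\alpha\in(0,1]$, define $t_{\alpha,n}\geq0$ by $S_{2n}(t_{\alpha,n})=\alpha$.

\begin{theorem}\label{thm:asymp}
Suppose that $X_1,X_2,\ldots$ are independent with a common sub-uniform distribution, and fix $\alpha\in(0,1]$. Then $\Prob(G_n\geq t_{\alpha,n})\leq\alpha$ for all sufficiently large $n$.
\end{theorem}

\subsection{Doubling the chi-square tail}
Our last result is not needed for the proofs of the other three. It says that one formula can replace the minimum in Theorem~\ref{thm:fisher}.

\begin{theorem}\label{thm:double}
Inequality \eqref{eq:double} holds for all $x\geq0$. Moreover, $2S_{2n}(x)\leq u_n(x)$ for all $x\geq 2n$.
\end{theorem}

For $n=1$, \eqref{eq:double} is Meng's inequality. Equality holds at $x=-2\log\alpha$ for a mid-p-value whose smallest value $\alpha$ has probability $2\alpha$, so no smaller constant works for every $n$. The theorem shows that this factor of two need only be paid once, however many tests are combined.

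\section{Conclusion}\label{sec:conclusion}
The finite-sample bounds of RHL all follow from Markov's inequality after the inputs are replaced by uniform variables. For Fisher's method, the same step gives a rule that is both simpler and sharper: compute the usual combined p-value from the mid-p-values and double it.

Independence enters the finite-sample results only through Lemma~\ref{lem:compare}. Its proof works unchanged if each $X_i$ is sub-uniform conditionally on $X_1,\ldots,X_{i-1}$, so Theorems~\ref{thm:sums}, \ref{thm:fisher} and \ref{thm:double} also cover sequentially designed tests. We do not know the best constant in \eqref{eq:double} for fixed $n\geq2$.

\appendix
\section*{Appendix}
Write $z_+=\max(z,0)$. We use two routine consequences of \eqref{eq:convex}. Taking $h(z)=(z-1)_+$ gives $X\leq1$ almost surely, and taking $h(z)=(\epsilon-z)_+$ gives $\Prob(X\leq0)\leq\epsilon/2$ for every $\epsilon>0$. Thus $X\in(0,1]$ almost surely. Also, any continuous convex function on $(0,1]$ is an increasing limit of maxima of finitely many affine functions, so \eqref{eq:convex} extends to it by monotone convergence.

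\begin{proof}[Proof of Lemma~\ref{lem:compare}]
Take the $U_i$ independent of the $X_i$. Conditioning on the other arguments and applying \eqref{eq:convex}, we see that replacing $X_i$ by $U_i$ cannot decrease the expectation of $g$. Doing so for $i=n,\ldots,1$ gives $\E\{g(X_1,\ldots,X_n)\}\leq\E\{g(U_1,\ldots,U_n)\}$. Now apply Markov's inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sums}]
Since $\E\{e^{h(1/2-U)}\}=\sinh(h/2)/(h/2)$, the first inequality is Lemma~\ref{lem:compare} with $g=\exp\{h\sum_i(1/2-x_i)\}$ and $a=e^{nht}$. The second is the choice $h=12t$. The third is the case $s=6t$ of
\[
\frac{\sinh s}{s}=\sum_{k\geq0}\frac{s^{2k}}{(2k+1)!}\leq\sum_{k\geq0}\frac{s^{2k}}{6^k\,k!}=e^{s^2/6},
\]
which holds because $(2k+1)!=\prod_{j=1}^k 2j(2j+1)\geq\prod_{j=1}^k 6j$.
\end{proof}

For the remaining proofs, recall that $-\log W$ is a sum of $n$ independent standard exponential variables, so its mean and variance are both $n$. The distribution function of $W$ is $F(w)=S_{2n}(-2\log w)$. Its density on $(0,1)$, namely $(-\log w)^{n-1}/(n-1)!$, is non-increasing, so $F$ is concave on $[0,\infty)$, with $F(0)=0$. We put $c=e^{-x/2}$, so that $G_n\geq x$ if and only if $Y\leq c$.

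\begin{proof}[Proof of Theorem~\ref{thm:fisher}]
Let $d=x/2-n\geq0$ and $b=2^nc<1$. We apply \eqref{eq:key} three times.

(i) Take $\varphi(w)=(b-w)_+$. The substitution $v_i=u_i^2$, followed by concavity, gives
\[
\E(W;\,W\leq b)=2^{-n}F(b^2)\geq2^{-n}bF(b)=cF(b).
\]
Hence $\E\{\varphi(W)\}\leq(b-c)F(b)$, and the bound is $F(b)=S_{2n}(x-2n\log2)$.

(ii) Take $\varphi(w)=\{n+d(-\log w-n)\}_+^2$. Then $\E\{\varphi(W)\}\leq n^2+nd^2$ and $\varphi(c)=(n+d^2)^2$, so the bound is $n/(n+d^2)$.

(iii) Take $\varphi(w)=w^{-d/(n+d)}$. Then $\E\{\varphi(W)\}=(1+d/n)^n$ and $\varphi(c)=e^d$, so the bound is $e^{n-x/2}\{x/(2n)\}^n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:asymp}]
The case $\alpha=1$ is trivial, so let $\alpha<1$. By \eqref{eq:convex}, $\mu=\E(-\log X_1)\leq1$. If $\mu<1$, the law of large numbers gives $G_n/(2n)\to\mu$ in probability and $t_{\alpha,n}/(2n)\to1$, so $\Prob(G_n\geq t_{\alpha,n})\to0$.

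Suppose $\mu=1$. For each integer $k\geq1$, the functions $z^k$ and $-\log z-z^k/k^2$ are convex on $(0,1]$, the latter having second derivative $z^{-2}\{1-(1-1/k)z^k\}\geq0$. Applying \eqref{eq:convex} to both,
\[
0\leq\E(U^k)-\E(X_1^k)\leq k^2(1-\mu)=0.
\]
A distribution on $[0,1]$ is determined by its moments, so $X_1$ is uniform, and the probability equals $\alpha$ for every $n$.
\end{proof}

This completes the proofs of the three theorems of RHL. It remains to prove the improvement.

\begin{proof}[Proof of Theorem~\ref{thm:double}]
Take $\varphi(w)=\{2F(c)-F(w)\}_+$ in \eqref{eq:key}; it is convex because $F$ is concave. Since $F(W)$ is uniform, $\E\{\varphi(W)\}\leq2F(c)^2$, while $\varphi(c)=F(c)$. The bound is $2F(c)=2S_{2n}(x)$.

Now let $x\geq2n$, so that $m=c^{1/n}\leq1/e$. The variable $M=W^{1/n}$ has density $\rho(v)$ proportional to $\ell(v)^{n-1}$ on $(0,1)$, where $\ell(v)=-v\log v$. For $0\leq s<m$,
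\[
\frac{\rd}{\rd s}\{\ell(m+s)-\ell(m-s)\}=-2-\log(m^2-s^2)\geq0,
\]
and therefore $\rho(m+s)\geq\rho(m-s)$. It follows that, for any non-negative convex $\psi$ on $(0,1)$,
\[
\E\{\psi(M);\,M\leq2m\}\geq\int_0^m\{\psi(m-s)+\psi(m+s)\}\rho(m-s)\,\rd s\geq2\psi(m)F(c).
\]
The choice $\psi=1$ gives $2F(c)\leq F(2^nc)$, the first term of $u_n(x)$. For the other two, take $\psi(v)=\varphi(v^n)$, with $\varphi$ as in (ii) or (iii) above. In both cases $\psi$ is a non-decreasing convex function of $-\log v$, and so is convex. We obtain $2F(c)\leq\E\{\varphi(W)\}/\varphi(c)$, and this ratio was shown there to be at most the corresponding term of $u_n(x)$.
\end{proof}

\end{document}
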